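\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\Lv}{L^\vee}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
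\newcommand{\Sg}{\mathfrak S}
\newcommand{\git}{/\!/}

\title[Discriminants and multiplicities]{Discriminants and Multiplicities in All Codimensions and for Determinantal GIT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a Calabi-Yau torus action, Huang and Zhou proved that the tropical multiplicity $n^A$ of a GKZ discriminant component along a wall equals a multiplicity $n^B$ in a semi-orthogonal decomposition (SOD). We extend this in two directions. First, for any torus action, Calabi-Yau or not, we degenerate the Lagrangian attached to a discriminant component in an arbitrary direction, and identify every coefficient of the limit with an SOD multiplicity. In the Calabi-Yau case this gives $n^A=n^B$ on cones of every codimension, and covers dual defective components. Second, for a torus times general linear groups acting on fundamental and antifundamental matter, we prove the Jordan-H\"older property and compute $n^A$ on every wall. The equality $n^A=n^B$ holds except at Grassmannian flops. There it fails, and $n^A$ is a sum of SOD multiplicities with coefficients $(-1)^{j-1}/j$.
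\end{abstract}

\maketitle

\section{Introduction}
Mirror symmetry attaches two families of integers to a wall of a Calabi-Yau GIT problem. On the A-side one counts the branches of each discriminant component that are asymptotic to the wall. On the B-side one decomposes a derived category associated with the wall and counts the factors of each type. Following Aspinwall-Plesser-Wang \cite{APW}, Kite and Segal \cite{KS} conjectured that the two counts agree for torus actions. Huang and Zhou \cite{HZ} proved this, building on Horja-Katzarkov \cite{HK}.

That theorem has three restrictions: the cone is a wall, the action is Calabi-Yau, and the group is abelian. We remove the first two. We remove the third for the gauge theories used to construct determinantal varieties, where the statement has to be corrected.

\subsection{Main Result}
A \emph{toric GIT problem} $Q$ is an action of $T=L\otimes\C^*$ on $V=\C^N$, where $L$ is a lattice of rank $k$, whose weights $q_1,\dots,q_N\in\Lv$ span $\Lv_\R$. Put $\kappa=\sum_i q_i$. The problem is Calabi-Yau (CY) if $\kappa=0$. A \emph{flat} is a subspace $K\subset \Lv_\R$ spanned by weights, and we write
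$$\kappa_K=\sum_{q_i\in K}q_i,\qquad L_K=L\cap K^\perp,\qquad T_K=L_K\otimes \C^*.$$
A flat is \emph{relevant} if its weights generate it as a cone. Relevant flats correspond to the minimal faces of \cite{KS,HZ}, and we use them as labels.

\subsubsection{The A-side setup}
Let $B=\Hom(L,\C^*)$, so that $T^*B=B\times L_\C$. For a flat $K$, let $U_K\subset (L_K)_\C$ be the set where $q_i(s)\ne0$ for all $q_i\notin K$, and put
\begin{equation}\label{e:Lambda}
\Lambda_K^\circ=\Big\{(z,s)\in B\times U_K \;:\; z^\lambda=\prod_{q_i\notin K}q_i(s)^{\la q_i,\lambda\ra}\ \text{ for all }\lambda\in L_K\Big\}.
\end{equation}
Its closure $\Lambda_K\subset T^*B$ is irreducible of dimension $k$. It is Lagrangian, because the Liouville form $\la s,d\log z\ra$ restricts to $d\kappa(s)$.

Suppose $Q$ is CY. Then this form vanishes, so $\Lambda_K$ is the conormal variety of a subvariety $\nabla_K\subset B$. Equation \eqref{e:Lambda} is the Horn-Kapranov uniformization \cite{Kap,GKZ}, and the $\nabla_H$ with $H$ proper and relevant are the GKZ discriminant loci. They need not be hypersurfaces.

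For a general affine subspace $\Xi\subset L_\C$ of codimension $j$, define the \emph{polar cycle}
$$P_j(K)=(\mathrm{pr}_B)_*[\Lambda_K\cap (B\times\Xi)],$$
an effective cycle of codimension $j$ in $B$. These cycles play the role of Chern-Mather classes in a torus (cf.\ \cite{E2}). If $c=\codim\nabla_K$, the general fiber of $\Lambda_K\to\nabla_K$ is a linear space of dimension $c$. Hence $P_c(K)=\nabla_K$, and $P_j(K)=0$ for $j<c$. For a cone $S$ of codimension $j$ in the GKZ fan, let $n^A_{S,H}$ be the multiplicity of the tropicalization of $P_j(H)$ on $S$. We tropicalize by the valuation, that is, by $-\log|z|$. When $S$ is a wall, $n^A_{S,H}$ is the A-side multiplicity of \cite{HZ}.

\subsubsection{The B-side setup}
We write $\Coh$ for the bounded derived category. The \emph{Higgs problem} $Q_K$ is the action of $T/T_K$ on $V^{T_K}$. Its minimal phase $Z_K$ is non-empty exactly when $K$ is relevant. Repeated wall-crossing decomposes the category of any phase $X$ into copies of the $\Coh(Z_H)$, and the number of copies $[X:Z_H]$ is well defined \cite{KS}.

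For a cone $S$, let $T_S\subset T$ be the subtorus annihilating it, and put
$$Z_S=[V^{T_S}\git_S\,(T/T_S)],\qquad n^B_{S,H}=[Z_S:Z_H].$$
For a flat $K$ and $\theta\in K$, let $Z_{K,\theta}$ be the phase of $Q_K$ at a general point very close to $\theta-\epsilon\kappa_K$, where $0<\epsilon\ll1$. This is a minimal model over the quotient at $\theta$. There may be several such phases, but they have the same multiplicities (Lemmas \ref{l:flags} and \ref{l:small}).

\subsubsection{Statement of Results}
The first theorem needs no CY condition and no genericity of $\theta$.

\begin{theo}\label{t:deg}
Let $Q$ be any toric GIT problem, $H$ a relevant flat and $\theta\in\Lv$. As cycles in $T^*B$,
$$\lim_{t\to0}\,t^{-\theta}\cdot\Lambda_H=\sum_{K}\,[Z_{K,\theta}:Z_H]\,\Lambda_K,$$
where $K$ runs over the flats containing $H$ and $\theta$.
\end{theo}

\begin{theo}\label{t:cones}
Let $Q$ be CY and $H$ a relevant flat. The tropicalization of $P_j(H)$ is supported on the cones of codimension $j$ of the GKZ fan, and
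$$n^A_{S,H}=n^B_{S,H}\quad\text{for every cone }S.$$
\end{theo}

The case $j=1$ is the main theorem of \cite{HZ}. We also obtain a closed formula for the multiplicities (Lemma \ref{l:flags}), a factorization of every initial form of a discriminant, and a B-side description of the dual defect (Corollary \ref{c:initial}).

A \emph{determinantal GIT problem} is an action of
\begin{equation}\label{e:det}
G=T_0\times\prod_{a\in I}GL(r_a)\quad\text{on}\quad V=V_0\oplus\bigoplus_{a\in I}\Big(\Hom(E_a,\C^{r_a})\oplus\Hom(\C^{r_a},F_a)\Big),
\end{equation}
where $V_0,E_a,F_a$ are arbitrary representations of a torus $T_0$. This class contains all toric problems and the PAX models of \cite{JKLMR}. Flats are taken with respect to a maximal torus, up to the Weyl group. A flat $H$ again has a minimal phase $Z_H$. In the CY case it also has a discriminant divisor $\nabla^G_H$, given by the Coulomb branch equations of Hori-Tong \cite{HT,HoK} (Definition \ref{d:disc}). Let $n^A_{W,H}$ be its tropical multiplicity on a wall $W$.

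There are two kinds of walls. An \emph{elementary} wall has a stack $Z_W$ built from fixed loci, as in the toric case. A \emph{Grassmannian} wall is one where the stability parameter of some $GL(r_a)$ vanishes. For such a wall, let $X_W^{(j)}$ be the adjacent phase of the problem with $r_a$ lowered to $r_a-j$, and let $H_{a,j}$ be the corresponding flat.

\begin{theo}\label{t:det}
For every determinantal GIT problem, the SOD multiplicities $[X:Z_H]$ are independent of the wall-crossings chosen. Suppose the problem is CY. Let $H$ be a proper flat with $Z_H\neq\emptyset$ which is not an $H_{a,j}$ with $j\ge2$. Then
$$n^A_{W,H}=\begin{cases}[Z_W:Z_H]&\text{if $W$ is elementary},\\[4pt]
\displaystyle\sum_{j=1}^{r_a}\frac{(-1)^{j-1}}{j}\,[X_W^{(j)}:Z_H]&\text{if $W$ is Grassmannian for }GL(r_a).\end{cases}$$
For the excluded flats, $\nabla_H^G=0$.
\end{theo}

At a Grassmannian flop the natural analog of $Z_W$ is $X_W^{(1)}$, the source of the Donovan-Segal spherical functor \cite{DS}. In Example \ref{ex:GN} it has multiplicity $16$, while $n^A=12$. So the literal extension of \cite{HZ} to reductive groups is false. We do not have a corrected statement for arbitrary representations of reductive groups, where we know of no wall-crossing decompositions with which to define $n^B$.

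\subsection{Related Work}
The closest work is \cite{HZ}. Our proofs use the toric Jordan-H\"older theorem of \cite{KS}, but not the theorems of \cite{HZ} or \cite{HK}. Kite and Segal asked for a closed formula for $[X:Z_H]$. The sum over flags that we use for it is known on the A-side, from Szenes-Vergne \cite{SV} and Dickenstein-Feichtner-Sturmfels \cite{DFS}. The idea of sorting mirror critical points by the steps of a minimal model program appears in \cite{DKK,GW}. Initial forms of discriminants are studied in \cite{GKZ,CC,E1}, and more general degenerations in \cite{BB}. The case $S=\{0\}$ of Theorem \ref{t:cones} reflects the fact that discriminants have maximum likelihood degree one \cite{Huh}. What is new in Theorems \ref{t:deg} and \ref{t:cones} is that all the coefficients are SOD multiplicities.

For non-abelian groups we use the decomposition for Grassmannian flips due to Toda \cite{Toda} and Jiang \cite{J}. Twists for Grassmannian flops are constructed in \cite{DS,JZ}, and Lin-Romo \cite{LR} compute discriminants and monodromy in examples of PAX models. Our signed average over the Weyl group is modeled on Ellingsrud-Str{\o}mme \cite{ES} and on the Manschot-Pioline-Sen formula \cite{MPS}.

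\subsection{Outline}
Section 2 computes the toric B-side. Section 3 proves Theorems \ref{t:deg} and \ref{t:cones}. Section 4 proves Theorem \ref{t:det} by applying the toric results to a family of auxiliary problems. Each section closes with examples.

\section{The B-side}

\subsection{Toric GIT setup}
Write $X_\theta$ for the quotient stack at $\theta\in\Lv_\R$. We call $\theta$ \emph{general} if $\la\theta,\lambda\ra\neq0$ for all $0\ne\lambda\in L$. General points of a rational subspace are defined in the same way. The \emph{Coulomb problem} $Q_{/H}$ has lattice $L_H$, and its weights are the restrictions of the $q_i\notin H$. For $H\subset K$ we put $Q_{K/H}=(Q_K)_{/H}$.

Let $W$ be a wall with primitive normal $\lambda$, oriented so that $d_W=\la\kappa,\lambda\ra\geq0$. Let $X_\pm$ be the phases on the sides $\pm\lambda>0$. Then $\Coh(X_+)$ has an SOD into $\Coh(X_-)$ and $d_W$ copies of $\Coh(Z_W)$ \cite{BFK}. A chamber is \emph{minimal} if its closure contains $-\kappa$. One crosses walls from $+$ to $-$ until a minimal chamber is reached, and then treats the new factors in the same way. By \cite[Theorem A]{KS}, the number $[X:Z_H]$ of resulting factors labelled by $H$ is independent of the choices.

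\subsection{Main Lemma}
For general $\theta$ define
\begin{equation}\label{e:nu}
\nu(Q,\theta)=\sum|\det(\kappa_{K_1},\dots,\kappa_{K_k})|,
\end{equation}
the sum being over the complete flags of flats $0=K_0\subset K_1\subset\dots\subset K_k=\Lv_\R$ with $\theta\in\sum_j\R_{>0}\,\kappa_{K_j}$. We set $\nu=1$ when $k=0$.

\begin{lemma}\label{l:flags}
For $H$ relevant and $\theta$ general, $[X_\theta:Z_H]=\nu(Q_{/H},\theta)$.
\end{lemma}
\begin{proof}
Both sides are $1$ if $H=\Lv_\R$. Otherwise we induct on $k$. The ray $\theta-t\kappa$, $t\geq0$, ends in a minimal chamber. Let $K=\lambda^\perp$ be a flat of codimension one, with $\lambda$ primitive. If $\kappa\in K$, the line $\theta+\R\kappa$ misses $K$. If not, it meets $K$ at a single point $\theta_K=\theta-t_K\kappa$. This point is general in $K$, since
$$\la\theta_K,\mu\ra=\Big\la\theta,\ \mu-\frac{\la\kappa,\mu\ra}{\la\kappa,\lambda\ra}\lambda\Big\ra\qquad(\mu\in L).$$
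Either $\theta_K$ is interior to a wall, or the phase of $Q_K$ at $\theta_K$ is empty. Following the ray gives
$$[X_\theta:Z_H]=\sum_{K\supset H,\ t_K>0}|\la\kappa,\lambda\ra|\;[Z_{K,\theta_K}:Z_H].$$
The flats of $Q_{/H}$ are the $K/H$ for flats $K\supset H$. Group the flags in $\nu(Q_{/H},\theta)$ by their last proper member $K/H$. The coefficient of $\kappa$ in the expansion of $\theta$ is then $t_K$, and the determinant is $|\la\kappa,\lambda\ra|$ times the determinant in $Q_{K/H}$. So $\nu(Q_{/H},\theta)$ obeys the same recursion.
\end{proof}

The flat $0$ is always relevant. Hence $\nu(Q,\cdot)$ is constant on chambers, and we use it at all points of a chamber.

\subsection{Examples}
\begin{example}
Take the weights $(1,0),(1,0),(-1,1),(0,1),(0,1),(0,-1)$, so that $\kappa=(1,2)$. The three lines have $\kappa_K=(2,0),(0,1),(-1,1)$, with determinants $4,1,3$ against $\kappa$. For $\theta$ in the positive quadrant, \eqref{e:nu} gives $4$ below the ray of $\kappa$ and $1+3$ above it. These are the four exceptional objects found for this phase in \cite{KS}.
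\end{example}

\section{Multiplicities for toric GIT}

\subsection{Counting small solutions}
In this subsection all weights are non-zero. Define the Horn map $h_Q:U_0\to B$ by $h_Q(s)^\lambda=\prod_i q_i(s)^{\la q_i,\lambda\ra}$.

\begin{lemma}\label{l:small}
Let $\theta\in\Lv$, and let $c\in B$ have coordinates algebraically independent over $\Q$. The equation $h_Q(s)=c\,t^\theta$ has finitely many solutions in Puiseux series, and all are simple. The number that tend to $0$ as $t\to0$ is $\nu(Q,\theta')$, for any general $\theta'$ very close to $\theta-\epsilon\kappa$.
\end{lemma}
\begin{proof}
We may assume $k>0$. First we classify the real valuations $v$ of $\C(L_\C)$, trivial on $\C$, with $v(h_Q^\lambda)=\la\theta',\lambda\ra$ for all $\lambda$.

The numbers $v(q_i)$ generate a group of rank at least $k$, and $v$ takes at most $k$ values on non-zero linear forms. So the $v(q_i)$ take exactly $k$ values $a_1>\dots>a_k$, and these are linearly independent over $\Q$. Let $K_j$ be the span of the weights of value at least $a_j$. It contains no other weight, so the $K_j$ form a complete flag. Choose a weight $y_j$ of value $a_j$ for each $j$. Then $v$ is the monomial valuation in the coordinates $y_j$. Its value group has the basis $b_j=a_j-a_{j+1}$, where $a_{k+1}=0$, and
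$$\theta'=\sum_i v(q_i)\,q_i=\sum_j b_j\,\kappa_{K_j}.$$
Conversely, a flag with such an expansion and $b_1,\dots,b_{k-1}>0$ defines such a valuation. The index of $\la\theta',L\ra$ in the value group is $|\det(\kappa_{K_1},\dots,\kappa_{K_k})|$. The flags counted in \eqref{e:nu} are those with $a_k>0$.

If such a $v$ exists, the functions $h_Q^\lambda$ have distinct values, so $h_Q$ is dominant. Thus both counts vanish when $h_Q$ is not dominant. Assume from now on that it is. Since $ct^\theta$ is a generic point of $B$ over $\Q$, there are $\deg h_Q$ solutions, all simple.

Choose a rational linear form $\ell$ that lies in no proper flat, separates the solutions, and does not vanish on the leading coefficient of any of them. Let $P(z,u)$ be the irreducible equation over $\Q$ of the image of $(h_Q,\ell)$. By the Newton polygon, the number of solutions tending to $0$ is the least exponent $e$ among the monomials $z^\lambda u^e$ of $P$ that minimize $\la\theta,\lambda\ra$.

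Since $h_Q(\tau s)=\tau^\kappa h_Q(s)$, the number $\la\kappa,\lambda\ra+e$ is the same for all monomials of $P$. So this least $e$ is the exponent of the unique monomial minimizing $\la\theta',\lambda\ra$. Give $\C(B)$ the monomial valuation defined by $\theta'$. By the Newton polygon again, $e$ is the number of conjugates of $\ell$ over $\C(B)$ of positive value. The residue field is $\C$, so there is no residue extension and no defect. Hence $e$ is the sum of the ramification indices of the extensions $v$ with $v(\ell)>0$. As $v(\ell)=a_k$, this sum is $\nu(Q,\theta')$.
\end{proof}

We will use two properties of $\nu$ in Section 4. For a wall $W$ spanning $K=\lambda^\perp$, with $\lambda$ primitive and $\theta_\pm$ on the sides $\pm\lambda>0$,
\begin{equation}\label{e:jump}
\nu(Q,\theta_+)-\nu(Q,\theta_-)=\la\kappa,\lambda\ra\,\nu(Q_K,W).
\end{equation}
This follows from Lemma \ref{l:flags} when $\kappa\notin K$. When $\kappa\in K$ it follows from Lemma \ref{l:small} with $\theta\in W$, since $\theta'$ may then be taken on either side. Also, by Lemma \ref{l:flags},
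\begin{equation}\label{e:min}
\nu(Q,\cdot)=0\ \text{ on minimal chambers, if }k>0.
\end{equation}

\subsection{Degeneration in an arbitrary direction}
\begin{proof}[Proof of Theorem \ref{t:deg}]
Let $\mathcal X\subset T^*B\times\A^1$ be the closure of
$$\mathcal X^\circ=\{(z,s,t):t\neq0,\ (t^\theta z,s)\in\Lambda_H^\circ\}.$$
The limit is the divisor of $t$ on $\mathcal X$. Any point $(z_0,s_0)$ of it is the end of an arc in $\mathcal X^\circ$. Let $K\supset H$ be the span of the weights vanishing at $s_0$. For $\lambda\in L_K$, the function
$$t^{\la\theta,\lambda\ra}z^\lambda=\prod_{q_i\notin K}q_i(s)^{\la q_i,\lambda\ra}$$
has a finite non-zero limit along the arc. Hence $\theta\in K$ and $(z_0,s_0)\in\Lambda_K^\circ$. So every component of the limit is one of the listed $\Lambda_K$.

Fix such a $K$. Choose splittings $L_H=L_K\oplus L'$ and $L=L_H\oplus L''$. Accordingly write $z=(z_K,z',z'')$, and $s=s_K+s'$ for $s\in(L_H)_\C$. Near $\Lambda_K^\circ$ define $g(s)\in\Hom(L',\C^*)$ by $g(s)^\lambda=\prod_{q_i\notin K}q_i(s)^{\la q_i,\lambda\ra}$. The map
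$$p(z,s)=(z'g(s)^{-1},\,z'',\,s_K)$$
restricts to an open embedding of $\Lambda_K^\circ$, so its fibers are transverse slices.

Take a very general $x\in\Lambda_K^\circ$, and let $c$ be the first component of $p(x)$. The multiplicity of $\Lambda_K$ is the number of points of $\mathcal X_t\cap p^{-1}(p(x))$ that tend to $x$, counted with multiplicity. These points lie in $\mathcal X^\circ$, because the limit of $t^{-\theta}(\Lambda_H\setminus\Lambda_H^\circ)$ has dimension less than $k$.

On the slice, $z''$ and $s_K$ are fixed and $z'=c\,g(s)$. The equations \eqref{e:Lambda} for $\lambda\in L_K$ express $z_K$ as a regular function of $s'$. Those for $\lambda\in L'$ become
$$h_{Q_{K/H}}(s')=c\,t^\theta.$$
A solution tends to $x$ exactly when $s'\to0$. By Lemma \ref{l:small} for $Q_{K/H}$ and Lemma \ref{l:flags} for $Q_K$, there are $[Z_{K,\theta}:Z_H]$ such solutions, all simple.
\end{proof}

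\subsection{Cones of every codimension}
Recall how tropical multiplicities are defined \cite[\S3.4]{MS}. An integral point $\theta$ lies in the tropicalization of an effective cycle $P$ exactly when $\lim t^{-\theta}P\neq0$. Suppose $\theta$ is a sufficiently generic point of a maximal cone, with span $M$. Then the limit is a sum of translates of the subtorus $B_M$ with cocharacter space $M$, and the multiplicity is their number.

\begin{proof}[Proof of Theorem \ref{t:cones}]
Since $\kappa=0$, the family $\mathcal X$ is invariant under scaling $s$. Take its closure in $B\times\P(L_\C\oplus\C)\times\A^1$. The special fiber then has no component at infinity. For general $\Xi$, the closure of $B\times\Xi$ meets the closures of the finitely many $\Lambda_K$, and their parts at infinity, properly and generically transversally. Intersection with it commutes with taking the divisor of $t$, and so does the proper pushforward to $B\times\A^1$ \cite[Ch.~2]{F}. Theorem \ref{t:deg} therefore gives
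\begin{equation}\label{e:polar}
\lim_{t\to0}t^{-\theta}P_j(H)=\sum_{K\supset H,\ K\ni\theta}[Z_{K,\theta}:Z_H]\,P_j(K).
\end{equation}

Let $M$ be a rational subspace of codimension $j$. Choose an integral $\theta\in M$ such that every flat containing $\theta$ contains $M$. If $K\supsetneq M$, then $\Xi$ misses $(L_K)_\C$, and $P_j(K)=0$. If $K=M$, then $\Xi$ meets $(L_K)_\C$ in a single point of $U_K$, and $P_j(K)$ is one translate of $B_M$. So \eqref{e:polar} is zero unless $M$ is a flat. If $M$ is a flat, it is $[Z_{M,\theta}:Z_H]$ times a translate of $B_M$, and $Z_{M,\theta}$ is the phase of $Q_M$ at $\theta$ itself.

Apply this to the span of a maximal cone of the tropicalization. Then $Z_{M,\theta}\neq\emptyset$, so $\theta$ lies in the cone generated by the weights in $M$, which is a union of GKZ cones of codimension $j$. This proves the claim about the support. Now apply it to the span $M$ of $S$, with $\theta\in S$. We have $Z_S=Z_{M,\theta}$ if $M$ is a flat, and $Z_S=\emptyset$ otherwise. Hence $n^A_{S,H}=n^B_{S,H}$.
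\end{proof}

Let $\Delta_K$ be the equation of $\nabla_K$ if this is a hypersurface, and $1$ otherwise.

\begin{corollary}\label{c:initial}
Let $Q$ be CY and $H$ relevant.
\begin{enumerate}
\item For every $\theta\in\Lv$, up to a constant and a monomial,
$$\operatorname{in}_\theta\Delta_H=\prod_{K\supset H,\ K\ni\theta}\Delta_K^{[Z_{K,\theta}:Z_H]}.$$
\item The codimension $c$ of $\nabla_H$ is the least codimension of a cone $S$ with $[Z_S:Z_H]>0$. The tropicalization of $\nabla_H$ is $\sum_{\codim S=c}[Z_S:Z_H]\,S$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) is \eqref{e:polar} for $j=1$. Part (2) follows from Theorem \ref{t:cones}, since the first non-zero polar cycle is $\nabla_H$.
\end{proof}

\subsection{Examples}
\begin{example}
For $n\geq3$ consider the following weight matrix from \cite{HZ}:
$$\begin{pmatrix}1&1&0&0&-n&n-2\\0&0&1&0&1&-2\\0&0&0&1&0&-1\end{pmatrix}.$$
Take $\theta=q_3$, which spans a cone of codimension two. The line $\R q_3$ contributes with multiplicity $1$. The planes $\la q_3,q_4\ra$ and $\la q_3,q_6\ra$ have $Z_{K,\theta}=\emptyset$. In the plane $K=\la q_1,q_3\ra$, the ray of $\theta$ separates the phases $\P(1,1,n)$ and $\mathbb F_n$. Since $\kappa_K=(2-n,2,0)$, the relative minimal model is $\mathbb F_n$, which has four exceptional objects. Here $\Delta_K=z_3+1$, so $\operatorname{in}_\theta\Delta_0=(z_3+1)^4\,\Delta_{\R q_3}$.
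\end{example}

\section{Multiplicities for determinantal GIT}

\subsection{Determinantal GIT setup}
Let $(G,V)$ be as in \eqref{e:det}, with all $r_a\geq1$. The diagonal torus $T$ has lattice $L=L_0\oplus\bigoplus_b\Z e_b$. Here $L_0$ is the lattice of $T_0$, and each \emph{node} $a\in I$ has $r_a$ \emph{colors} $b$. We assume that the weights span, so that $(T,V)$ is a toric problem $Q$. Each weight is non-zero on at most one $e_b$. Let $\Sg=\prod_a S_{r_a}$ be the Weyl group.

Stability parameters lie in $X^*(G)_\R=(\Lv_\R)^\Sg$, and are written $\theta=(\theta_0,(\theta_a))$. The dual of the inclusion $X^*(G)\subset\Lv$ is a map $L\to L_0\oplus\Z^I$, written $\lambda\mapsto\bar\lambda$. For a color $b$ of the node $a$ we have $\bar e_b=e_a$.

For a flat $K$, the space $K^\perp$ is cut out by equations $q(s_0)=0$ and $s_b=\chi(s_0)$, where $\chi$ is a weight of $E_a$ or $F_a$. Call $b$ \emph{free} for $K$ if $e_b\in K^\perp$. Then
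\begin{equation}\label{e:split}
L_K=L_K'\oplus\bigoplus_{b\text{ free}}\Z e_b,
\end{equation}
where $L_K'$ consists of the elements whose free coordinates vanish. It projects isomorphically onto a saturated sublattice of $L_0$.

The Higgs problem of $K$ is the action of $G_K=Z_G(T_K)/T_K$ on $V^{T_K}$. It is again determinantal. Its torus factor is a complement in $T_0$ to the image of $T_K$. Its nodes are obtained by deleting the free colors, and splitting the other colors of each node according to the restriction of $s_b$ to $L_K$. The stabilizer of $K$ in $\Sg$ is the product of two groups. One is the Weyl group of $G_K$, which acts trivially on $L_K$. The other is the group $\Sg_K\subset\Sg$ of permutations of the free colors.

By \eqref{e:split}, a flat of codimension one has a primitive normal $\lambda$ of one of two kinds. Either $\lambda_0$ is primitive in $L_0$, or $\lambda=\pm e_b$. The hyperplanes $\bar\lambda^\perp$ divide $X^*(G)_\R$ into chambers. Their walls are called \emph{elementary} in the first case and \emph{Grassmannian} in the second. Again by \eqref{e:split}, the proper flats containing a general point of a wall are as follows.
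\begin{itemize}
\item For an elementary wall, they are hyperplanes $\lambda^\perp$, where $\bar\lambda$ is the primitive normal of the wall.
\item For a wall in $\{\theta_a=0\}$, they are flats whose annihilator is spanned by $e_b$'s for some $j\geq1$ colors of $a$. We denote such a flat by $H_{a,j}$.
\end{itemize}
If a $\theta$-semistable point is fixed by a subtorus $T'\subset T$, then $\theta$ lies in the span of the weights of $V^{T'}$. So in a chamber the quotient $X_\theta$ is a smooth Deligne-Mumford stack. When lowering a rank produces weights that do not span, the phases are empty, and we set $\nu$ and all multiplicities to zero.

\subsection{Wall-crossing}
Let $\theta$ be general in a wall $W$. Orient the primitive normal so that its pairing $d_W$ with $\kappa$ is non-negative. Let $\theta_\pm$ be nearby points on the two sides, with phases $X_\pm$.

If $W$ is elementary, let $Z_W$ be the disjoint union of the phases at $\theta$ of the Higgs problems of the proper flats $K\ni\theta$, taken up to $\Sg$. If $W\subset\{\theta_a=0\}$, then $d_W=|\dim E_a-\dim F_a|$. In that case let $X_W^{(j)}$ be the phase at $\theta_-$ of the problem with $r_a$ replaced by $r_a-j$. Thus $X_W^{(0)}=X_-$, and for $j\geq1$ this problem is the Higgs problem of $H_{a,j}$.

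\begin{proposition}\label{p:sod}
If $W$ is elementary, $\Coh(X_+)$ has an SOD into $\Coh(X_-)$ and $d_W$ copies of the category of each component of $Z_W$. If $W$ is Grassmannian, it has an SOD into $\binom{d_W}{j}$ copies of $\Coh(X_W^{(j)})$, for $0\le j\le r_a$.
\end{proposition}
\begin{proof}
Let $W$ be elementary. The stabilizer of a closed strictly semistable orbit is reductive, and its maximal torus is conjugate to one of the $\lambda$ above. Since $\bar\lambda\ne0$, this torus is its identity component. The Kempf-Ness strata removed from $V^{ss}_\theta$ on either side are therefore closed and pairwise disjoint. They are indexed by $\pm\lambda$, with common centers $(V^\lambda)^{ss}_\theta$. This is a balanced wall-crossing. The roots cancel in pairs, so the two window widths differ by $\la\kappa,\lambda\ra=d_W$.

Apply the window theorem \cite[\S4]{HL}, \cite[Theorem 3.5.2]{BFK} one stratum at a time. For each $\lambda$, it adds to $\Coh(X_-)$ exactly $d_W$ subcategories of fixed $\lambda$-weight of $\Coh[(V^\lambda)^{ss}_\theta/Z_G(\lambda)]$. Since $\lambda$ is a direct factor of $Z_G(\lambda)$, each is the category of the corresponding component of $Z_W$.

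Let $W$ be Grassmannian. After dualizing $\C^{r_a}$ if necessary, we may assume $\dim E_a\geq\dim F_a$. Delete the node $a$ and add $\Hom(E_a,F_a)$ to $V_0$. Let $\mathcal S$ be the quotient of this new problem at $\theta$, with its universal map $\varphi:E_a\to F_a$. Since $\theta$ is general, all points of $\mathcal S$ are stable.

By the first fundamental theorem of invariant theory, a point of $V$ is $\theta$-semistable exactly when composing its two maps at $a$ gives a point of $\mathcal S$. By the Hilbert-Mumford criterion, such a point is $\theta_+$-semistable if and only if $E_a\to\C^{r_a}$ is surjective, and $\theta_-$-semistable if and only if $\C^{r_a}\to F_a$ is injective. Put $\mathcal E=[F_a^\vee\xrightarrow{\varphi^\vee} E_a^\vee]$ and $e=\dim E_a-r_a$. In terms of Grassmannians of quotients,
$$X_+=\Gr_{\mathcal S}(\mathcal E;e),\qquad X_W^{(j)}=\Gr_{\mathcal S}(\mathcal E^\vee[1];\,e-d_W+j).$$
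These are smooth of the expected dimension or empty, so they agree with the derived Grassmannians.

Jiang's theorem \cite{J} applies to a perfect complex $\mathcal E$ of Tor-amplitude $[0,1]$ and rank $d\geq0$ on any prestack over $\Q$. For $e>0$ it decomposes $\Coh\Gr(\mathcal E;e)$ into $\binom di$ copies of $\Coh\Gr(\mathcal E^\vee[1];e-i)$, for $0\le i\le\min(d,e)$. Take $d=d_W$ and $i=d_W-j$. If $e=0$ both sides reduce to $\Coh(\mathcal S)$, and if $e<0$ both are zero.
\end{proof}

In particular the minimal phases are derived equivalent, since they are connected by walls with $d_W=0$. Let $Z_H$ denote a minimal phase of the Higgs problem of $H$. The algorithm of Section 2 now makes sense. It ends with factors $\Coh(Z_H)$ labelled by $\Sg$-orbits of flats.

\subsection{Folded problems and the B-side}
Fix a flat $H$ and $w\in\Sg_H$. For a cycle $C$ of $w$ on the free colors put $e_C=\sum_{b\in C}e_b$, and let $c_w=\prod_C|C|$. The \emph{folded problem} $Q^w$ is the toric problem with lattice
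$$L_H^w=L_H'\oplus\bigoplus_C\Z e_C$$
whose weights are the restrictions of the $q_i\notin H$. These weights are non-zero, their sum is the restriction of $\kappa$, and each is non-zero on at most one $e_C$. For a union $R$ of cycles, let $Q^w\setminus R$ be the problem obtained by deleting these $e_C$ and the weights that involve them.

The annihilators of the flats of $Q^w$ are the spaces $(K^\perp)^w$, for $w$-invariant flats $K\supset H$. By averaging, a point $\theta\in X^*(G)_\R$ vanishes on $(K^\perp)^w$ exactly when $\theta\in K$. Hence chambers of $G$ map into chambers of $Q^w$. Moreover, the list in Section 4.1 describes the flats of $Q^w$ through a general point of a wall. Define
$$\Av f(w)=\frac1{|\Sg_H|}\sum_{w\in\Sg_H}\frac{\sgn w}{c_w}f(w),\qquad N_H(X_\theta)=\Av\nu(Q^w,\theta).$$
For a phase $Z$ of the Higgs problem of $K$, let $N_H(Z)$ be the sum of the numbers $N_{H'}(Z)$ computed in that problem. Here $H'\subset K$ runs over the $\Sg$-conjugates of $H$, up to the Weyl group of $G_K$. We extend $N_H$ additively to disjoint unions.

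\begin{lemma}\label{l:av}
Let $\theta$ be general in a wall $W$.
\begin{enumerate}
\item If $W$ is elementary, then $\Av\sum_{K}\nu(Q^w_{K},\theta)=N_H(Z_W)$, where $K$ runs over the proper flats of $Q^w$ containing $\theta$.
\item If $W\subset\{\theta_a=0\}$ and $f$ is a class function on $S_j$, then
$$\Av\sum_R c_{w|R}\,f(w|_R)\,\nu(Q^w\setminus R,\theta_-)=\Big(\frac1{j!}\sum_{\tau\in S_j}\sgn(\tau)f(\tau)\Big)N_H(X_W^{(j)}),$$
where $R$ runs over the $w$-invariant sets of $j$ free colors of $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $\Sg$-orbits of pairs $H'\subset K$, with $H'$ conjugate to $H$, correspond to the $\Sg_H$-orbits of flats $K\supset H$. Indeed, the other factor of the stabilizer of $H$ acts trivially on $L_H$.

In (1), the sum is over pairs $(w,\lambda)$, where $\lambda^\perp$ is a flat containing $H$ and $\theta$, and $w\lambda=\lambda$. The stabilizer of $\lambda$ in $\Sg_H$ is the group $\Sg_H$ of the Higgs problem of $\lambda^\perp$. Since $\lambda_0$ is primitive, $\Z\lambda$ has an invariant complement in $L_H$, so $(L_H/\lambda)^w=L_H^w/\lambda$. Thus folding commutes with passing to this Higgs problem. Summing over $\lambda$ one orbit at a time gives (1).

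In (2), suppose $a$ has $m$ free colors. Both sides vanish if $m<j$. Otherwise the $\binom mj$ subsets $R$ form one orbit. For each, write $w=\tau w'$ with $\tau=w|_R$. Then $c_w=c_\tau c_{w'}$, and $Q^w\setminus R$ is the folded problem of $w'$ for the lowered rank. Now use $\binom mj/m!=1/(j!\,(m-j)!)$.
\end{proof}

\begin{proposition}\label{p:JH}
If $Z_H\ne\emptyset$, every run of the algorithm on a phase $X$ produces $N_H(X)$ factors labelled by $H$. Thus $[X:Z_H]=N_H(X)$ is well defined.
\end{proposition}
\begin{proof}
A minimal chamber of $G$ maps into a minimal chamber of each $Q^w$. By \eqref{e:min}, $N_H$ vanishes there, unless $H=\Lv_\R$, when it equals $1$. It remains to see that $N_H$ is additive over the decompositions of Proposition \ref{p:sod}.

For an elementary wall, apply \eqref{e:jump} to each hyperplane of $Q^w$ through $\theta$. Lemma \ref{l:av}(1) gives $N_H(X_+)-N_H(X_-)=d_WN_H(Z_W)$.

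For a Grassmannian wall, cross the hyperplanes $e_C^\perp$ at the node $a$ one at a time, and do the same in the Higgs problems that appear. Each time the coefficient in \eqref{e:jump} is $|C|\,d_W$. This gives
$$\nu(Q^w,\theta_+)=\sum_R c_{w|R}\;d_W^{\,\#\{\text{cycles in }R\}}\;\nu(Q^w\setminus R,\theta_-),$$
summed over all unions $R$ of cycles at $a$. Apply Lemma \ref{l:av}(2) together with the identity $\frac1{j!}\sum_{\tau}\sgn(\tau)\,d^{\,\#\text{cycles}(\tau)}=\binom dj$. We get $N_H(X_+)=\sum_j\binom{d_W}jN_H(X_W^{(j)})$.

Finally, empty phases may be discarded along the way, since running the algorithm on them produces only empty factors.
\end{proof}

\subsection{The discriminant}
From now on $\kappa=0$, so $\dim E_a=\dim F_a$ for all $a$. Fix a proper flat $H$, and let $B_G=X^*(G)\otimes\C^*\subset B$.

Let $Y\subset B_G\times U_H$ be a subscheme invariant under scaling $s$. A component of $Y$ \emph{contributes} if its quotient by $\C^*$ maps generically finitely onto a dense subset of a hypersurface in $B_G$. Let $\Div(Y)$ be the sum of these hypersurfaces, each weighted by the multiplicity of the component and the degree of the map.

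\begin{definition}\label{d:disc}
Let $Y$ be the scheme $\Lambda_H^\circ\cap(B_G\times L_\C)$. Let $Y^{reg}\subset Y$ be the open set where $s_b\neq s_{b'}$ for distinct free colors of the same node. The discriminant of $H$ is
$$\nabla_H^G=\Div(Y^{reg})/|\Sg_H|.$$
\end{definition}

The convention of \cite{HoK} differs by signs $z_a\mapsto(-1)^{r_a-1}z_a$, which do not affect tropical multiplicities. When $G$ is a torus, $\nabla_H^G=P_1(H)$.

Let $Y^w\subset Y$ be the fixed subscheme of $w\in\Sg_H$. We will obtain $\Div(Y^w)$ by restricting the toric discriminant of $Q^w$ to $B_G$. Since $B_G$ is in special position, the restriction could a priori have extra components coming from infinity. The next lemma is used to exclude them.

Consider a toric problem with linearly independent elements $e_1,\dots,e_p\in L$, such that each weight is non-zero on at most one of them. For $\theta\in\Lv_\R$ let $\Theta\subset\R$ be the $\Q$-span of the $\la\theta,e_b\ra$. Call $\theta$ \emph{transverse} if
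\begin{enumerate}
\item[(i)] $\la\theta,\mu\ra\notin\Theta$ for every $\mu\in L$ outside the linear span of the $e_b$, and
\item[(ii)] $\la\theta,e_b\ra\neq0$ whenever the sum of the weights vanishes on $e_b$.
\end{enumerate}

\begin{lemma}\label{l:transverse}
In such a problem, not necessarily CY, let $K_1\subset\dots\subset K_k$ be a complete flag of flats. If the span of the $\kappa_{K_j}$ contains a transverse point $\theta$, then the $\kappa_{K_j}$ are linearly independent.
\end{lemma}
\begin{proof}
We induct on $k$, and write $\kappa=\kappa_{K_k}$ and $K_{k-1}=\lambda^\perp$. Each weight involves at most one $e_b$. So $\lambda$ is either a multiple of some $e_b$, or lies outside the span of all of them.

Write $\theta=t\kappa+\theta_1$, with $\theta_1$ in the span of $\kappa_{K_1},\dots,\kappa_{K_{k-1}}$. If $\la\kappa,\lambda\ra=0$, then $\la\theta,\lambda\ra=0$, contradicting (ii) or (i). So $\kappa\notin K_{k-1}$, and $t=\la\theta,\lambda\ra/\la\kappa,\lambda\ra$. It suffices to show that $\theta_1$ is transverse for the Higgs problem of $K_{k-1}$, with respect to the non-zero images of the $e_b$.

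Suppose $\lambda$ is a multiple of $e_b$. Then $t\in\Theta$, which gives (i). For $b'\ne b$ we have $\la\kappa_{K_{k-1}},e_{b'}\ra=\la\kappa,e_{b'}\ra$. If this vanishes, then $\la\theta_1,e_{b'}\ra=\la\theta,e_{b'}\ra\neq0$, which gives (ii).

In the other case $t\notin\Theta$. Then every $\la\theta_1,e_b\ra=\la\theta,e_b\ra-t\la\kappa,e_b\ra$ is non-zero, and lies in $\Theta+\Q\la\theta,\lambda\ra$. If $\la\theta_1,\mu\ra$ lies in this space, then $\la\theta,\mu-x\lambda\ra\in\Theta$ for some $x\in\Q$. So $\mu$ is in the span of $\lambda$ and the $e_b$. This proves (i) and (ii) for $\theta_1$.
\end{proof}

\begin{proposition}\label{p:fixed}
The tropicalization of $\Div(Y^w)$ is supported on the walls. At a general point $\theta$ of a wall $W$, its multiplicity is
\begin{equation}\label{e:weights}
\frac1{c_w}\sum_{K}\nu(Q^w_K,\theta)\ \text{ if $W$ is elementary},\qquad \frac1{c_w}\sum_{C}|C|\,\nu(Q^w\setminus C,\theta_-)\ \text{ if }W\subset\{\theta_a=0\}.
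\end{equation}
Here $K$ is as in Lemma \ref{l:av}(1), and $C$ runs over the cycles at $a$. If $\rank L_H^w\geq2$, the tropicalization contains none of the hyperplanes $\{\theta_a=0\}$.
\end{proposition}
\begin{proof}
Let $B^w$ be the $w$-fixed subtorus of $\Hom(L_H,\C^*)$, and let $\iota:B_G\to B^w$ be restriction. Put $\Omega=U_H^w/\C^*$, a smooth affine variety of dimension $\dim B^w-1$. The Horn map of $Q_{/H}$ gives $h:\Omega\to B^w$, and
$$Y^w/\C^*=B_G\times_{B^w}\Omega.$$
Let $D=h_*[\Omega]$. This is a divisor on $B^w$, equal to zero if $h$ is not generically finite.

\emph{Step 1: the statement holds for $\iota^*D$.} Restriction $\rho:B^w\to\Hom(L_H^w,\C^*)$ is an isogeny of degree $c_w$, and $\rho h$ is the Horn map of $Q^w$. So $\rho_*D$ is the cycle $P_1(0)$ of $Q^w$, and $\rho^*P_1(0)$ is a sum of $c_w$ translates of $D$.

By Theorem \ref{t:cones}, a chamber of $Q^w$ selects one vertex of the Newton polytope of $P_1(0)$. Across a wall in $K=\lambda^\perp$ this vertex moves by $\nu(Q^w_K,\cdot)\,\lambda$. Chambers of $G$ map into chambers of $Q^w$. Hence $\iota^*D$ is defined, and its Newton polytope is, up to translation, $1/c_w$ times the image of that polytope under $\lambda\mapsto\bar\lambda$.

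Summing over the hyperplanes of $Q^w$ through $\theta$ gives \eqref{e:weights}. In the Grassmannian case we use $\bar e_C=|C|e_a$. We also use that $\nu(Q^w\setminus C,\cdot)$ does not jump across the other hyperplanes through $\theta$, which follows from \eqref{e:jump} and $d_W=0$.

The weights involving a given color of $a$ add up to $\gamma_a=\det F_a-\det E_a\in L_0^\vee$. So the weights of $Q^w\setminus C$ add up to $-|C|\gamma_a$. For $\theta\in\{\theta_a=0\}$ close to $\gamma_a$, the point $\theta_-$ is thus in a minimal chamber of every $Q^w\setminus C$. If $\rank L_H^w\ge2$, then \eqref{e:weights} vanishes there by \eqref{e:min}.

\emph{Step 2: $\Div(Y^w)=\iota^*D$ wherever $h$ is proper.} If $h$ is not generically finite, its fibers have no isolated points, and both divisors are zero. So assume it is generically finite. Let $\Gamma$ be the closure of its graph in $\P((L^w_H)_\C)\times B^w$. Let $\mathcal N\subset B^w$ be the image of $\Gamma\setminus\Omega$, a closed subset of the support of $D$.

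Away from $\mathcal N$ the map $h$ is proper and affine, hence finite. There $h_*\mathcal O_\Omega$ is Cohen-Macaulay of codimension one. So it is locally the cokernel of a square matrix whose determinant defines $D$. The pullback of this matrix by $\iota$ presents the pushforward of the structure sheaf of $Y^w/\C^*$. Hence the two divisors agree outside $\iota^{-1}\mathcal N$.

\emph{Step 3: $\iota^{-1}\mathcal N$ contains no hypersurface.} If $\rank L^w_H=1$, then $\mathcal N=\emptyset$. Otherwise, suppose $\iota^{-1}\mathcal N$ contains an irreducible hypersurface $D'$. It is a component of $\iota^*D$. If its tropicalization lay in the union of the hyperplanes $\{\theta_a=0\}$, balancing would make its multiplicity constant on each of them. It would then contain one of them, contrary to Step 1. So it contains a general point $\theta$ of an elementary wall. By \cite{BG}, there is a real valuation $v_0$ of $\C(D')$, trivial on $\C$, with $v_0(z^\mu)=\la\theta,\mu\ra$.

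Let $y\in\mathcal N$ be the image of the generic point of $D'$, and choose $x\in\Gamma\setminus\Omega$ over $y$. Choose a valuation ring $\mathcal O$ of $\C(\Omega)$ dominating the local ring of $x$. Its residue field contains $\C(y)$. Extend $v_0|_{\C(y)}$ to a real valuation of this residue field, and let $v$ be the composite valuation of $\C(\Omega)$. For $\mu\in L_H^w$, the function $h^\mu$ is a unit of $\mathcal O$, and $v(h^\mu)=\la\theta,\mu\ra$. Since $x\notin \Omega$, some ratio of two weights of $Q^w$ is not a unit of $\mathcal O$.

Fix a weight $q$ of $Q^w$. Let $\alpha_1>\dots>\alpha_{l+1}$ be the values of $v(q'/q)$ as $q'$ runs over the weights, so that $l\geq1$. Let $K_j$ be the span of the weights of value at least $\alpha_j$. The weights of $Q^w$ add up to zero, so
\begin{equation}\label{e:chain}
\la\theta,\mu\ra=v(h^\mu)=\sum_{j=1}^l\la\kappa_{K_j},\mu\ra\,(\alpha_j-\alpha_{j+1})\qquad(\mu\in L_H^w).
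\end{equation}
Every $\mu$ killing all the $\kappa_{K_j}$ kills $\theta$, so $\theta$ lies in their real span. In particular $\theta\in K_l$. Hence $K_l=\lambda^\perp$, with $\bar\lambda$ normal to the wall.

The only rational relations among the coordinates of $\theta$ are the multiples of $\bar\lambda$, and $\lambda_0\ne0$. So all $\theta_a$ are non-zero, and $\la\theta,\mu\ra$ lies in their $\Q$-span only if $\mu_0\in\Q\lambda_0$. Thus $\theta$ is transverse for $Q^w_{K_l}$ with respect to the $e_C$. Complete the chain to a flag and apply Lemma \ref{l:transverse}. We find that $\kappa_{K_1},\dots,\kappa_{K_l}$ are linearly independent.

By \eqref{e:chain}, a positive multiple of each $\alpha_j-\alpha_{j+1}$ is then the value of some $h^\mu$. So every ratio of weights has a power with the same value as a unit of $\mathcal O$, and is itself a unit. This is a contradiction. Therefore $\Div(Y^w)=\iota^*D$, and Step 1 finishes the proof.
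\end{proof}

\begin{proof}[Proof of Theorem \ref{t:det}]
The first assertion is Proposition \ref{p:JH}. For a free color $b$ of the node $a$, the equation of $Y$ indexed by $e_b$ is
\begin{equation}\label{e:bethe}
R_a(s_b;s_0)=z_a,\qquad R_a(u;s_0)=\frac{\prod_{\chi\in E_a}(u-\chi(s_0))}{\prod_{\chi\in F_a}(\chi(s_0)-u)},
\end{equation}
where the products run over weights. Note that $R_a(\infty;s_0)=\pm1$.

Suppose $H=H_{a,j}$ with $j\geq2$. Then $s_0=0$ and $R_a$ is constant. So $Y/\C^*$ has fibers of dimension $j-1$ over $\{z_a=\pm1\}$, and $\nabla_H^G=0$.

For every other $H$ we claim that
\begin{equation}\label{e:incl}
\Div(Y^{reg})=\sum_{w\in\Sg_H}\sgn(w)\,\Div(Y^w).
\end{equation}
This is trivial if $\Sg_H=1$. Otherwise \eqref{e:split} shows that $\rank L_H^w\geq2$ for all $w$.

The equations indexed by $L_H'$ only prescribe the restriction of $z_0$ to a saturated sublattice of $L_0$. So $Y^w$ is a torus bundle over the scheme $\mathcal R^w\subset U_H^w\times(\C^*)^I$ cut out by one equation \eqref{e:bethe} for each cycle. Consider the projection
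$$\mathcal R^w\to\mathcal B=(L'_H)_\C\times(\C^*)^I.$$
Counting equations, every component of $\mathcal R^w$ has dimension at least $\dim\mathcal B$.

Take a contributing component of $Y^w$. By the last assertion of Proposition \ref{p:fixed}, no $z_a$ is constant on it. So at its generic point, each function $R_a(\,\cdot\,;s_0)$ occurring in \eqref{e:bethe} is non-constant. The corresponding component of $\mathcal R^w$ is then generically quasi-finite over $\mathcal B$, hence dominant. Over the generic point of $\mathcal B$, the roots of $R_a(u;s_0)=z_a$ are simple. So both $\mathcal R^w$ and $\mathcal R^1$ are \'etale over $\mathcal B$ at the generic point of this component.

It follows that the contributing components of $Y^w$ are generically reduced, and are exactly the contributing components of $Y$ fixed pointwise by $w$. The pointwise stabilizer of a component is a product of symmetric groups. The sum of $\sgn$ over it is $1$ if the component meets $Y^{reg}$, and $0$ otherwise. This proves \eqref{e:incl}.

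Now insert \eqref{e:weights} into \eqref{e:incl} and divide by $|\Sg_H|$. For an elementary wall, Lemma \ref{l:av}(1) gives $n^A_{W,H}=N_H(Z_W)$. For a Grassmannian wall, apply Lemma \ref{l:av}(2) for each $j$, with $f$ the indicator function of the $j$-cycles. The coefficient is $(-1)^{j-1}(j-1)!/j!$, so
$$n^A_{W,H}=\sum_{j\geq1}\frac{(-1)^{j-1}}j\,N_H(X_W^{(j)}).$$
By Proposition \ref{p:JH}, applied to the Higgs problems, the numbers $N_H$ are the SOD multiplicities.
\end{proof}

\subsection{Examples}
\begin{example}\label{ex:GN}
The Gulliksen-Neg{\aa}rd model \cite{JKLMR} has $G=\C^*\times GL(2)$. Here $V_0=\C^8$ has weight $1$, $E=\C^4$ has weight $0$, and $F=\C^4$ has weight $-1$. Take $H=0$, so that $Z_H$ is a point. With $y_b=s_b/(s_0+s_b)$, the equations of $Y$ are
$$z_0=(1-y_1)^4(1-y_2)^4,\qquad z_1=y_1^4=y_2^4.$$
On $Y^{reg}$ we have $y_2/y_1\in\{-1,\pm i\}$. Modulo $\C^*\times S_2$ this gives two curves,
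$$(z_0,z_1)=\big((1-p)^4,\ p^2\big)\qquad\text{and}\qquad(z_0,z_1)=\big((1-y)^4(1-iy)^4,\ y^4\big).$$
Reading off the orders at the punctures, we find $n^A=2+4=6$ on each of the rays $(0,1)$ and $(-2,-1)$, and $n^A=4+8=12$ on the ray $(1,0)$. These agree with the orders of tangency recorded in \cite{LR}.

The first two rays are elementary walls with $Z_W=\Gr(2,4)$, which has $6$ exceptional objects. The third is a Grassmannian flop. The stack $X_W^{(1)}$ is a toric phase for the weights $(1,0)$, $(0,1)$, $(-1,-1)$ repeated $8,4,4$ times, and $X^{(2)}_W=\P^7$. By Lemma \ref{l:flags},
$$[X_W^{(1)}:pt]=|\det((-4,-4),(4,0))|=16,\qquad[X_W^{(2)}:pt]=8.$$
Theorem \ref{t:det} reads $12=16-\frac12\cdot8$. Since $8$ does not divide $12$, no integer combination of these two B-side multiplicities equals $n^A$. The denominators in the theorem are therefore necessary.
\end{example}

\end{document}
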